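# Automatic denoising of chaotic time series in colored noise at the optimal rate

Claude

*Autonomous unpublished manuscript*

**keywords:** Colored noise, Chaos, Multiresolution, Local projection, Minimax error

Measurement noise must often be removed from a scalar record without a model of either the process or the noise. Roy et al. (1999) gave an automatic procedure for this task. They differentiate the record, delete the wavelet scales up to the first minimum of the power, and integrate back. They reported numerical success on the Lorenz, Autocatalator and Rössler systems with white noise of up to 10%. They gave no error bound, and they left open the case of colored noise, whose scales overlap those of the signal.

To compare the guarantees obtained elsewhere, take white noise of variance $\sigma^2$ and sampling step $h$, and put $\varepsilon^2=\sigma^2h$. Wavelet shrinkage (Donoho and Johnstone, 1995; for correlated noise, Johnstone and Silverman, 1997) and spline smoothing of flows (Navarrete and Viswanath, 2018) rely on the regularity of the signal. The best mean square error that smoothness can guarantee is of order $\varepsilon^{4R/(2R+1)}$ with $R$ derivatives, and $\varepsilon^2\log(1/\varepsilon)$ for analytic signals (Golubev et al., 1996). With *known* equations, errors of order $\varepsilon^2$ have been established on a fixed time interval (Paulin et al., 2019) and, at fixed $h$, for long-time filtering (Sanz-Alonso and Stuart, 2015). With unknown equations, Lalley (1999) and Lalley and Nobel (2006) proved consistent recovery for a fully observed expansive map under independent noise of small bounded amplitude. They also showed that Gaussian noise in general leaves a positive error, without determining its size. Local projection (Cawley and Hsu, 1992; Sauer, 1992) is widely used, and related local singular value methods treat images (Gu et al., 2014) and manifolds in colored noise (Wu, 2024). We know of no optimal error rate for these methods on chaotic records.

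The algorithm proposed here has no tuning constants and runs in polynomial time. It is told neither the equations, nor their dimension, nor the strength or color of the noise. With $\varepsilon^2$ now denoting the peak level of the noise spectrum, we prove that its mean square error is

$$O\big(\varepsilon^2/\log(1/\varepsilon)\big).$$

This is of smaller order than each of the rates above. It holds on every orbit in a compact invariant set of a smooth observable system, once the duration of the record exceeds an arbitrarily small power of $1/\varepsilon$. No hyperbolicity or ergodicity is needed, and the noise may occupy the same band as the signal. We verify the hypotheses for all three systems of Roy et al. We then prove that the rate cannot be improved: in the presence of a homoclinic tangency, no estimator does better on all orbits, even if it knows the equations and the noise.

## Methodology

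Let the sampling step be $h=1/q$ and the duration be $T$, with $q$ and $T$ integers. The data are

$$x(t_i)=s(t_i)+\eta(t_i),\qquad t_i=ih,\quad 0\le i<N=qT,$$

where $s$ is the pure signal. On any stretch of the record we use $\langle v,w\rangle=h\sum v(t_i)\overline{w(t_i)}$ and the associated norm $\|v\|$. *Windows of duration $m$* are consecutive disjoint stretches of that duration, with a shorter remainder set aside.

Let $\Pi_n$ project orthogonally, on each unit time interval, onto the polynomials of degree below $n$. This is a discrete form of the coarse-scale projection for the multiwavelets of Alpert (1993). It is the identity if $n\ge q$. The algorithm has five steps.

*Step 1:*

We find the working resolution from a correlation sum (Grassberger and Procaccia, 1983). For each integer $1\le\ell\le\log T$, cut $\Pi_{\lceil e^\ell\rceil}x$ into windows of duration $\ell$. Let $\Gamma(\ell)$ be the fraction of pairs of distinct windows at distance at most $e^{-\ell}$, and set

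$$L=\max\{\ell:\ \Gamma(\ell)\ge \exp(-\ell^{3/2})\}. \tag{1}$$

If no $\ell$ qualifies, return $x$. Otherwise divide the record into *pieces* of duration $\lceil e^L\rceil$, the last piece absorbing the remainder. Steps 2–5 are applied to each piece separately. We write $D$ for its duration and put

$$n=\lceil e^{L/6}\rceil,\qquad P=\lceil L^{1/4}\rceil .$$

*Step 2:*

For each $p=1,\dots,P$, cut $\Pi_nx$ into windows $w_1,\dots,w_M$ of duration $m=\lceil L/p\rceil$. Group them by the leader rule (Hartigan, 1975): in turn, each window joins the first group whose leader lies within distance $\delta$, or else leads a new group. Among the radii $\delta=e^{-j}$, with integer $0\le j\le L/6$, use the smallest that gives at most $e^{L/2}$ groups. If there is none, use $\delta=1$.

*Step 3:*

Stack the windows of each group as the rows of a matrix, and truncate its singular value decomposition at rank $p$. Put the rows back in place, and keep $\Pi_nx$ on the remainder. This gives a candidate signal $\hat s_p$.

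*Step 4:*

We estimate the noise level from an averaged periodogram. Cut the residual $x-\hat s_P$ into windows $r_1,\dots,r_{M'}$ of duration $P$, and set

$$\hat\varepsilon^2=\max_\omega\frac1{M'}\sum_{j=1}^{M'}|\langle r_j,\psi_\omega\rangle|^2,\qquad \psi_\omega(t)=P^{-1/2}e^{\mathrm i\omega t/h}, \tag{2}$$

where $\omega$ runs over the multiples of $2\pi/(Pq)$.

*Step 5:*

Following the principle of Lepski (1990), output $\hat s=\hat s_p$ for the smallest $p$ such that

$$\|\hat s_p-\hat s_{p'}\|^2\le p'^{\,3}\,\hat\varepsilon^2D/L\qquad\text{for all } p<p'\le P. \tag{3}$$

Only projections, distances, singular value decompositions and Fourier sums are used, so the cost is polynomial in $N$.

The method does not separate signal from noise by frequency. Nearby orbits diverge at most exponentially, so over a duration proportional to $\log(1/\varepsilon)$ their windows stay very close to a subspace of bounded dimension. Each direction of this subspace carries noise of variance at most $\varepsilon^2$, whatever the color. A total error of order $\varepsilon^2$ is therefore spread over the whole window.

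## Result and Discussion

We work under three conditions.

**(A) Dynamics.** The signal is $s_u(t)=g(\phi_tu)$ with $u\in K$. Here $\phi_t$ is the flow of a $C^\infty$ vector field on $\mathbb R^d$, or the iteration of a $C^\infty$ map (then $h=1$). The function $g$ is $C^\infty$, and $K$ is compact and forward invariant. The state is observable: for some $A$, some $0<\alpha\le1$ and some integer $m_0$,

$$|u-u'|\le A\,\|s_u-s_{u'}\|_{[0,m_0)}^{\alpha}\qquad(u,u'\in K). \tag{4}$$

**(B) Noise.** We have $\eta(t_i)=\sum_ja_j\xi_{i-j}$, where the $\xi_j$ are independent with mean 0 and variance 1. Their densities are bounded by $\kappa$, and $\mathbb E\exp(\xi_j^2/\kappa^2)\le2$. The spectrum and its peak level are

$$f(\omega)=\Big|\sum_ja_je^{\mathrm ij\omega}\Big|^2,\qquad \varepsilon^2=h\sup f .$$

For some $0<b\le1$, we have $f\ge b\sup f$ on an interval $\Omega\subset[0,\pi]$ of length $bh$.

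**(C) Record.** For some $\gamma>0$, $T\ge\varepsilon^{-\gamma}$. Also $h\ge\varepsilon^3$, that is, $\sup f\le1/\varepsilon$.

Condition (B) asks only that the spectral peak have a fixed width in physical frequency. It admits Gaussian or uniform white noise, autoregressive noise, and noise confined to the band of the signal. The level $\varepsilon$ is small when the noise is weak, and also when noise of any fixed strength is sampled finely.

**The model systems.** We first check (A) for the systems of Table 1.

**Proposition.** *For the three systems and sets $K$ of Table 1, with $X$ observed, (4) holds with $m_0=1$ for all sufficiently small $h$. The constants $A$ and $\alpha$ do not depend on $h$.*

*Proof.* Let $G=s_u-s_{u'}$ and $\Delta=\|G\|_{[0,1)}$. We use an ascending chain of ideals, as in Novikov and Yakovenko (1999). Each derivative $G^{(j)}(t)$ is a fixed polynomial in $(\phi_tu,\phi_tu')$. By Hilbert's basis theorem, for some $\nu\ge5$ the derivative $G^{(\nu)}$ is a linear combination of the lower ones with polynomial coefficients. These coefficients are bounded on $K\times K$.

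Put $J=\max_{j<\nu}|G^{(j)}(0)|$. Gronwall's inequality gives $|G^{(j)}|\le CJ$ on $[0,1]$ for $j\le\nu$. Taylor's formula and the equivalence of norms on polynomials then give

$$\sup_{[0,\tau]}|G|\ge(c\tau^{\nu-1}-C\tau^\nu)J\ge c'J$$

for a fixed small $\tau$. Since $|G'|\le CJ$, we have $|G|\ge c'J/2$ on an interval of fixed length. Hence $J\le C\Delta$ for small $h$. Call a quantity *measured* if it is a polynomial in $X,X',\dots,X^{(4)}$. Measured quantities thus differ by $O(\Delta)$ between $u$ and $u'$.

For the Autocatalator, $Z^2=(1-X-X')/(18000X)$, and $X,Z$ are bounded below on $K$. So $Z$ and $Z'$ differ by $O(\Delta)$. By the third equation, so does $Y$.

For the Rössler system, put $W=X-4.398$. Then

$$ZW=-X''+0.398X'-X-2$$

is measured. Differentiating twice and using $Z'=2+Z(X-4)$ shows that $ZX'$ and $ZX''$ are measured. So is $Z(W^2+X'^2+X''^2)$. The factor in parentheses never vanishes, since $W=X'=0$ forces $X''=-6.398$. Thus $Z$ and $Y=-X'-Z$ differ by $O(\Delta)$.

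For the Lorenz system, $Y=X+X'/10$ and $XZ=28X-Y-Y'$ are measured. Differentiating $XZ$ shows that $X'Z$, and hence $YZ$, is measured. With $\varrho=(X^2+Y^2)^{1/2}$ we obtain

$$\varrho(u)\,|Z(u)-Z(u')|\le C\Delta .$$

On $K$ we have $|\varrho'|\le C\varrho$, so $|XY|(t)\le C\varrho(0)^\beta e^{C\beta|t|}$ for $0<\beta\le1$. Backward orbits are bounded, so for small $\beta$

$$|Z(0)|=\Big|\int_{-\infty}^0e^{8t/3}XY\,dt\Big|\le C\varrho(0)^\beta .$$

Use the first bound if $\varrho(u)>\sqrt\Delta$, and the second at both states otherwise. This gives (4) with $\alpha=\beta/2$. ∎

**The error of the algorithm.** Like Roy et al., we compare the rms errors $\hat E=\|\hat s-s\|/\sqrt T$ after cleaning and $E=\|\eta\|/\sqrt T$ before cleaning.

**Theorem 1.** *Assume (A)–(C). There are $C,\varepsilon_0>0$, depending only on $\phi,g,K,A,\alpha,m_0,\kappa,b,\gamma$, such that for $\varepsilon\le\varepsilon_0$ and every $u\in K$,*

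$$\mathbb E\hat E^2\le\frac{C\varepsilon^2}{\log(1/\varepsilon)},\qquad \frac{\mathbb E\hat E^2}{\mathbb E E^2}\le\frac{C}{\log(1/\varepsilon)}. \tag{5}$$

The second bound follows from the first, because $\mathbb EE^2=\pi^{-1}\int_0^\pi f\ge b^2\varepsilon^2/\pi$.

In the proof, $\Lambda=\log(1/\varepsilon)$ is sufficiently large, and $c,C$ are positive constants with the stated dependence. An event is *negligible* if its probability is at most $e^{-c\Lambda^2}$. A union of $\varepsilon^{-C}$ such events, with a common $c$, is negligible.

We use two facts about the vector $\xi$ in (B). First, for any matrix $B$, the probability that $|B\xi|$ differs from the Frobenius norm $\|B\|_F$ by more than $t\|B\|_{op}$ is at most $2e^{-ct^2}$ (Rudelson and Vershynin, 2013, Theorem 2.1). This extends to infinitely many $\xi_j$ by truncation. The map $\xi\mapsto\eta$ has norm at most $\varepsilon$. So for every linear $Q$ with $|Qv|\le\|v\|$,

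$$\mathbb E|Q\eta|^2\le\varepsilon^2\operatorname{rank}Q,\qquad \mathbb P\Big(\big||Q\eta|-(\mathbb E|Q\eta|^2)^{1/2}\big|>\varepsilon t\Big)\le2e^{-ct^2}. \tag{6}$$

Second, every $k$-dimensional orthogonal projection of $\xi$ has density at most $(C\kappa)^k$ (Rudelson and Vershynin, 2015, Theorem 1.1). If $B$ has $k$ singular values at least $\beta$, projecting on the corresponding singular vectors gives

$$\sup_v\mathbb P(|B\xi-v|\le t)\le(Ct/\beta)^k. \tag{7}$$

This extends to infinitely many $\xi_j$ by conditioning on all but a large finite number of them.

We may cut off the vector field (or map) and $g$ outside a neighborhood of $K$. Fix $R\ge1$. By Gronwall's inequality or the chain rule, the $u$-derivatives of $s_u(t)$ up to order $R$ grow at most exponentially in $t$. Hence for some $\lambda=\lambda(R)$,

$$\|s_{u'}-s_u\|_{[0,m)}\le Ce^{\lambda m}|u'-u|,\qquad \|s_{u'}-\mathcal T_u(u')\|_{[0,m)}\le Ce^{\lambda m}|u'-u|^R, \tag{8}$$

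where $\mathcal T_u$ is the Taylor polynomial of degree $R-1$ at $u$. Jackson's theorem on polynomial approximation gives

$$\|s-\Pi_ns\|\le Cn^{-R}\quad\text{on each unit interval}. \tag{9}$$

For maps the left side of (9) is zero.

**Lemma 1.** *There is $c_1>0$ such that $c_1\Lambda\le L\le3\Lambda$ outside a negligible event.*

*Proof.* For the lower bound, take $\ell=\lceil c_1\Lambda\rceil$ with $c_1\le1/2$, and put $n=\lceil e^\ell\rceil$ and $M=\lfloor T/\ell\rfloor$. By (6), outside a negligible event $\|\Pi_n\eta\|\le2\varepsilon\Lambda\sqrt{nT}$. The projected noise then exceeds $e^{-\ell}/4$ in norm on at most $64\varepsilon^2\Lambda^2nTe^{2\ell}\le M/2$ windows.

By (8) with $R=1$ and a covering of $K$, the pure windows fall into $H\le e^{C\ell}$ classes of diameter at most $e^{-\ell}/2$. By (C), we can fix $c_1$ so small that $M\ge8H$ and $\ell\le\log T$. Apply the Cauchy–Schwarz inequality to the numbers of low-noise windows in the classes. At least $M^2/(4H)-M\ge M^2/(8H)$ ordered pairs of distinct windows are then within $e^{-\ell}$. Thus $\Gamma(\ell)\ge1/(8H)\ge\exp(-\ell^{3/2})$.

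For the upper bound, let $\ell>3\Lambda$. Then $e^\ell>q$, so the projection is the identity. Consider two windows whose lag is $\nu\ge q\ell$ samples. In orthonormal coordinates, the difference of their noises has a Toeplitz covariance matrix of size $q\ell$, with symbol

$$hf(\omega)|1-e^{\mathrm i\nu\omega}|^2\ \ge\ b\varepsilon^2\chi(\omega),\qquad \chi=\mathbf 1_\Omega\,|1-e^{\mathrm i\nu\omega}|^2 .$$

The Toeplitz matrix of $\chi$ has eigenvalues in $[0,4]$ and trace

$$\frac{q\ell}{2\pi}\int\chi\ \ge\ \frac{q\ell}{2\pi}\Big(2bh-\frac4\nu\Big)\ \ge\ \frac{b\ell}{2\pi}.$$

Eigenvalues below $bh/4\pi$ contribute at most $b\ell/4\pi$ to this trace. So at least $b\ell/16\pi$ eigenvalues reach $bh/4\pi$. The covariance therefore has at least $c\ell$ eigenvalues above $c\varepsilon^2h\ge c\varepsilon^5\ge ce^{-5\ell/3}$.

By (7), the two windows are within $e^{-\ell}$ with probability at most $(Ce^{-\ell/6})^{c\ell}\le e^{-c'\ell^2}$. By Markov's inequality, $\ell$ qualifies in (1) with probability at most $\exp(\ell^{3/2}-c'\ell^2)$. Summing over $\ell>3\Lambda$ completes the proof. ∎

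In the next two lemmas we fix a *nonrandom* integer $L\in[c_1\Lambda,3\Lambda]$ and one of its pieces. Then $e^L\le D\le3e^L$, and every radius in Step 2 satisfies $\delta\ge\varepsilon^{1/2}$.

**Lemma 2.** *There are constants $p_0,C_0$ such that, outside a negligible event,*

$$\|\hat s_p-s\|^2\le C_0\,p^2\varepsilon^2D/L\qquad(p_0\le p\le P). \tag{10}$$

*Proof.* Choose $R$ with $\alpha Rc_1/8d\ge4$. Put $r=\binom{R-1+d}{d}$, and take an integer $p_0\ge\max(r,8d\lambda)$. For $p_0\le p\le P$ we have $m\ge m_0$ and

$$e^{\lambda m}\le Ce^{L/8d}\le C/\varepsilon,\qquad n^{-R}\le\varepsilon^4,\qquad mn\le2Le^{L/6}\le2L\varepsilon^{-1/2}. \tag{11}$$

Write $w_j=v_j+z_j$, where $v_j$ and $z_j$ are the windows of $\Pi_ns$ and $\Pi_n\eta$. Let $u_j$ be the state at the start of window $j$. The groups depend on the noise, so we compare them with the nonrandom sets

$$B_i=\{j:\ \|v_j-v_i\|\le3\delta/2\}.$$

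*(i) Noise bounds.* Let $\mathcal N_i$ be the matrix with rows $z_j$, $j\in B_i$, in orthonormal coordinates of dimension at most $mn$. Outside a negligible event, for all $p$, $\delta$ and $i$,

$$\|z_i\|\le\varepsilon(\sqrt{mn}+L)\le\delta/4,\qquad \|\mathcal N_i\|_{op}\le2\varepsilon\big(\sqrt{|B_i|}+L\sqrt{mn}\big). \tag{12}$$

The first bound follows from (6) and (11), and it holds on the remainder as well. For the second, fix a unit vector $y$. The map $\eta\mapsto\mathcal N_iy$ is a contraction of rank at most $|B_i|$, because the windows are disjoint. Apply (6) with $t=L\sqrt{mn}$ to every $y$ in a $1/2$-net of the unit sphere with at most $5^{mn}$ points. The operator norm is at most twice the maximum over this net. There are at most $\varepsilon^{-C}$ triples $(p,\delta,i)$, so (12) follows.

From now on assume (12). The group led by $i$ is then contained in $B_i$, and distinct leaders satisfy $\|v_i-v_{i'}\|>\delta/2$.

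*(ii) The selected radius is small.* Consider the trial radius $\exp(-\lceil L/8d\rceil)$. By (8) and (11), the states of its leaders are at least $ce^{-L/4d}$ apart. There are thus at most $Ce^{L/4}\le e^{L/2}$ leaders. So Step 2 selects some $\delta\le e^{-L/8d}$ with at most $e^{L/2}$ groups. We now use this $\delta$.

*(iii) Each $B_i$ is nearly flat.* Let $j\in B_i$. By (9) and (11), the pure windows $i$ and $j$ are within $2\delta$ of each other. Then (4) gives

$$|u_j-u_i|^R\le Ce^{-\alpha RL/8d}\le C\varepsilon^4 .$$

The Taylor remainder in (8) is thus at most $C\varepsilon^3\le\varepsilon^2$. Let $\mathcal V_i$ be the image under $\Pi_n$ of the span of the $r$ coefficient vectors of $\mathcal T_{u_i}$. We have shown that

$$\dim\mathcal V_i\le r,\qquad \operatorname{dist}(v_j,\mathcal V_i)\le\varepsilon^2\quad(j\in B_i). \tag{13}$$

*(iv) The sets $B_i$ overlap boundedly.* Fix $j$. The leaders $i$ with $j\in B_i$ belong to $B_j$. By (13), the projections of their $v_i$ on $\mathcal V_j$ are more than $\delta/2-2\varepsilon^2\ge\delta/4$ apart. These projections lie in a ball of radius $3\delta/2$, so a comparison of volumes allows at most $13^r$ of them. Therefore

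$$\sum_{\text{leaders } i}|B_i|\le13^rM\le13^rpD/L. \tag{14}$$

*(v) The error.* Let $W$ be the matrix of the group led by $i$, let $\hat W$ be its truncation, and let $S$ have the corresponding rows $v_j$. By (13), there is $S_0$ of rank at most $r\le p$ with $\|S-S_0\|_F\le\varepsilon^2|B_i|^{1/2}$.

Truncation is optimal in operator norm, so $\|\hat W-W\|_{op}\le\|W-S_0\|_{op}$. Since $\hat W-S_0$ has rank at most $2p$,

$$\|\hat W-S_0\|_F\le2\sqrt{2p}\,\|W-S_0\|_{op}.$$

The matrix $W-S$ is obtained from $\mathcal N_i$ by deleting rows. This cannot increase the operator norm, however the rows were chosen. So (12) gives

$$\|\hat W-S\|_F^2\le Cp\,\varepsilon^2\big(|B_i|+L^2mn\big).$$

Sum over the groups, using (14) and $e^{L/2}L^2mn\le2L^3e^{2L/3}\le D/L$. The total is at most $Cp^2\varepsilon^2D/L$. The remainder adds at most $\varepsilon^2(\sqrt{mn}+L)^2\le\varepsilon^2D/L$, and $\|s-\Pi_ns\|^2\le C\varepsilon^8D$. This proves (10). ∎

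**Lemma 3.** *Outside a negligible event, $b\varepsilon^2/2\le\hat\varepsilon^2\le2\varepsilon^2$.*

*Proof.* First put $\eta$ in place of the residual in (2). The average at frequency $\omega$ then has expectation

$$I(\omega)=\frac h{2\pi}\int_{-\pi}^{\pi}f(\omega+\theta)\mathcal F(\theta)\,d\theta,$$

where $\mathcal F$ is the Fejér kernel of order $Pq$. This kernel is nonnegative, has mean one, and is at most $\pi^2/(Pq\theta^2)$. Hence $I\le\varepsilon^2$ everywhere. Some grid frequency lies within $bh/4$ of the center of $\Omega$, and there $I\ge b\varepsilon^2(1-C/P)$.

Apply (6) with $t=L$ to each of the $Pq\le P\varepsilon^{-3}$ frequencies. Outside a negligible event, the square root of every average is within $\varepsilon L/\sqrt{M'}=o(\varepsilon)$ of $\sqrt{I(\omega)}$.

The actual residual is $\eta+s-\hat s_P$. By (10), this changes each square root by at most

$$\|\hat s_P-s\|/\sqrt{M'}\le C\varepsilon(P^3/L)^{1/2}=o(\varepsilon).$$

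The lemma follows. ∎

*Proof of Theorem 1.* Keep $L$ and the piece fixed. Put $\Theta=\varepsilon^2D/L$ and $p_1=\max(p_0,\lceil8C_0/b\rceil)$, so that $p_1\le P$ for small $\varepsilon$. When the conclusions of Lemmas 2 and 3 hold, every $p'>p_1$ satisfies

$$\|\hat s_{p_1}-\hat s_{p'}\|^2\le4C_0p'^{\,2}\Theta\le p'^{\,3}\hat\varepsilon^2D/L .$$

Step 5 therefore selects some $p\le p_1$. By (3), $\|\hat s-\hat s_{p_1}\|^2\le2p_1^3\Theta$. Together with (10) this gives $\|\hat s-s\|^2\le C_1\Theta$.

In every case $\|\hat s\|\le\|x\|$, so $\|\hat s-s\|\le2\|s\|+\|\eta\|$. By (6), the fourth moment of this bound is at most $CD^2(1+\varepsilon^2q)^2\le CD^2/\varepsilon^2$. The Cauchy–Schwarz inequality gives

$$\mathbb E\big(\|\hat s-s\|^2-C_1\Theta\big)_+\le CD\varepsilon^{-1}e^{-c\Lambda^2}.$$

Let $\hat E_\ell$ be the rms error on the whole record when $L$ is set equal to $\ell$. For the random $L$ of Step 1,

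$$\hat E^2\le\frac{C_1\varepsilon^2}{c_1\Lambda}+\sum_{c_1\Lambda\le\ell\le3\Lambda}\Big(\hat E_\ell^2-\frac{C_1\varepsilon^2}{\ell}\Big)_++\hat E^2\,\mathbf 1\{L\notin[c_1\Lambda,3\Lambda]\},$$

where the indicator includes the case that no $\ell$ qualifies. Summing the previous bound over the pieces shows that the middle term has expectation at most $C\Lambda\varepsilon^{-1}e^{-c\Lambda^2}$. The last term obeys the same bound, by Lemma 1 and the fourth moment estimate on the whole record. Both are $o(\varepsilon^2/\Lambda)$. ∎

**Optimality.** Near tangencies of stable and unstable manifolds are known to obstruct noise reduction (Ridout and Judd, 2002). We now show that a tangency forces exactly the error in (5).

**(D) Tangency.** The system is a smooth surface map $F$, or a flow with a two-dimensional section having return time 1 and return map $F$. In smooth coordinates on $[-2,2]^2$, and as long as the image stays in this square,

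$$F(X,Y)=(\mu_1X,\mu_2Y),\qquad \mu_1>1,\quad0<\mu_2<1/\mu_1 .$$

For some $k_0$ we have $F^{k_0}(1+\zeta,Y)=(U(\zeta,Y),V(\zeta,Y))$ near $(\zeta,Y)=(0,0)$. At that point $U=U_\zeta=0$, $U_{\zeta\zeta}>0$ and $V=1$. The set $K$ contains all orbits that stay in some neighborhood of the closure of this homoclinic orbit. For an interval map, omit $Y$ and $V$.

**Theorem 2.** *Assume (A) with $\alpha=1$, and (B)–(D). Let the noise be Gaussian with $f\ge b\sup f$ at all frequencies, as for white noise. For small $\varepsilon$, every estimator, including those that know the system and $f$, satisfies*

$$\sup_{u\in K}\mathbb E\hat E^2\ge\frac{c\,\varepsilon^2}{\log(1/\varepsilon)},$$

*with $c>0$ independent of $T$ and $h$.*

*Proof.* We build a small horseshoe of the kind found by Gavrilov and Shilnikov (1972), and apply Assouad's method (Tsybakov, 2009).

By the Morse lemma with a parameter, there are smooth $\Psi$ and $U_0$ such that

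$$U(\Psi(\theta,Y),Y)=\theta^2+U_0(Y),\qquad \Psi(0,0)=U_0(0)=0,\quad \Psi_\theta(0,0)>0 .$$

Take $k$ large, and put $\rho=\mu_1^{-k/2}$ and $k_1=k+k_0$. For signs $\sigma\in\{-1,1\}^{\mathbb Z}$, we seek an orbit that passes through $(1+\zeta_j,\rho^2y_j)$ at time $jk_1$. It suffices to solve

$$\begin{aligned}\zeta_j&=\Psi\Big(\sigma_j\rho\sqrt{1+\zeta_{j+1}-\rho^{-2}U_0(\rho^2y_j)},\ \rho^2y_j\Big),\\ y_j&=(\mu_1\mu_2)^k\,V(\zeta_{j-1},\rho^2y_{j-1}).\end{aligned} \tag{15}$$

Restrict all $|\zeta_j|$ and $|y_j|$ to a small fixed bound, so that the radicand lies in $[1/2,3/2]$. The right sides of (15) and their first derivatives are $O(\rho+(\mu_1\mu_2)^k)$. Each equation involves two unknowns on its right side, and each unknown occurs in two right sides. For large $k$, (15) thus maps this set into itself and contracts distances by a factor $1/2$, in both the supremum and $\ell^1$ norms. Its fixed point gives an orbit whose $k$ linear steps visit

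$$\big(\mu_1^{i-k}(1+\zeta_{j+1}),\ \mu_2^iV(\zeta_j,\rho^2y_j)\big),\qquad0\le i\le k. \tag{16}$$

For large $k$ the orbit stays in the neighborhood in (D), so it lies in $K$. Call its signal $s^\sigma$.

Let $\sigma'$ differ from $\sigma$ only at $j$. One equation in (15) changes, by $O(\rho)$. Iterating the new map from the old fixed point shows that the fixed points are within $C\rho$ in $\ell^1$. By (16), the distances between the two orbits at integer times sum to at most $C\rho$. On the other hand, the first equation of (15) gives $|\zeta_j-\zeta_j'|\ge c\rho$. With $I_j=[jk_1,(j+1)k_1)$ and $k_1\ge m_0$, smoothness and (4) yield

$$\|s^\sigma-s^{\sigma'}\|\le C_2\rho,\qquad \|s^\sigma-s^{\sigma'}\|_{I_j}\ge c_2\rho .$$

Choose the least $k$ with $C_2\rho\le\sqrt b\,\varepsilon$. Then $\rho\ge c\varepsilon$ and $k_1\le C\Lambda\le T$. In orthonormal coordinates the noise covariance is at least $b\varepsilon^2$ times the identity. The two laws of the data therefore have Kullback–Leibler divergence at most $1/2$. By Pinsker's inequality their total variation distance is at most $1/2$.

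Any estimate satisfies $\|\hat s-s^\sigma\|_{I_j}^2+\|\hat s-s^{\sigma'}\|_{I_j}^2\ge c_2^2\rho^2/2$. Integrating against the smaller of the two densities gives

$$\mathbb E_\sigma\|\hat s-s^\sigma\|^2_{I_j}+\mathbb E_{\sigma'}\|\hat s-s^{\sigma'}\|^2_{I_j}\ge c_2^2\rho^2/4 .$$

Average over independent uniform signs, and sum over the $\lfloor T/k_1\rfloor$ intervals in the record. The average of $\mathbb E_\sigma\hat E^2$ is at least $c\rho^2/k_1\ge c'\varepsilon^2/\Lambda$. ∎

The logistic map $u\mapsto4u(1-u)$ on $K=[0,1]$, with $g(u)=u$, is an explicit example. In the coordinate $u=\sin^2(\pi\sqrt X/4)$ it has $\mu_1=4$, $k_0=2$ and $U=16(\sqrt{1+\zeta}-1)^2$.

For a flow, suspend a diffeomorphism of a compact surface that satisfies (D), and embed the resulting three-manifold $K$ in $\mathbb R^d$. This flow has no equilibria, and no period is a multiple of a given irrational delay. For almost every smooth $g$, seven delay coordinates then embed $K$ (Sauer et al., 1991). So $|s_u-s_{u'}|$ reaches $c|u-u'|$ within a fixed time, during which its derivative is $O(|u-u'|)$. This gives (4) with $\alpha=1$ for all small $h$. For all these systems, the optimal worst-case error has exact order $\varepsilon^2/\log(1/\varepsilon)$.

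**Comparison with filtering by scale.** Suppose that $h$ is fixed, and that the signal is stationary with a spectral density $f_s>0$ almost everywhere and independent of the noise. No linear method has mean square error below the Wiener value $(2\pi)^{-1}\int ff_s/(f+f_s)$. If noise of a fixed color is scaled to zero, dominated convergence shows that the ratio of this value to $\mathbb EE^2$ tends to one. This applies to the procedure of Roy et al. at any nonrandom cutoff scale. By (5), the ratio for the present algorithm tends to zero.

Nonlinear selection of coefficients is also insufficient. Let $s_k$ and $\eta_k$ be the signal and noise coefficients in a fixed orthonormal basis. Any rule that keeps or deletes each coefficient has squared error at least $\sum_k\min(s_k^2,\eta_k^2)$. For white Gaussian noise, this gives $\mathbb E\hat E^2\ge c'\varepsilon^2$ whenever at least $cT$ signal coefficients exceed $\varepsilon$ in size.

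## Summary

We have given an automatic algorithm that denoises a scalar record of an unknown smooth system with mean square error $O(\varepsilon^2/\log(1/\varepsilon))$. The result covers the Lorenz, Autocatalator and Rössler systems, and the case of overlapping colored noise left open by Roy et al. For white noise of any fixed strength, the error is $O(h/\log(1/h))$ as $h\to0$. A matching lower bound shows that knowledge of the equations and the noise cannot improve this order in general.

The results are asymptotic, the constants are large and not optimized, and no numerical tests are reported. The lower bound concerns the worst orbit of a system with a tangency, and is not asserted for the systems of Table 1. Special cases can be easier, as Lalley and Nobel showed for expansive maps with small bounded noise. Noise with spectral lines or an unbounded spectrum is not covered.

## Literature cited

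Alpert, B. K., "A Class of Bases in $L^2$ for the Sparse Representation of Integral Operators", SIAM J. Math. Anal. 24, 246 (1993)

Cawley, R., and G.-H. Hsu, "Local-Geometric-Projection Method for Noise Reduction in Chaotic Maps and Flows", Phys. Rev. A 46, 3057 (1992)

Donoho, D. L., and I. M. Johnstone, "Adapting to Unknown Smoothness via Wavelet Shrinkage", J. Amer. Statist. Assoc. 90, 1200 (1995)

Gavrilov, N. K., and L. P. Shilnikov, "On Three-Dimensional Dynamical Systems Close to Systems with a Structurally Unstable Homoclinic Curve. I", Math. USSR Sbornik 17, 467 (1972)

Golubev, Y. K., B. Y. Levit, and A. B. Tsybakov, "Asymptotically Efficient Estimation of Analytic Functions in Gaussian Noise", Bernoulli 2, 167 (1996)

Grassberger, P., and I. Procaccia, "Characterization of Strange Attractors", Phys. Rev. Lett. 50, 346 (1983)

Gu, S., L. Zhang, W. Zuo, and X. Feng, "Weighted Nuclear Norm Minimization with Application to Image Denoising", Proc. IEEE CVPR, 2862 (2014)

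Hartigan, J. A., "Clustering Algorithms", Wiley, New York (1975)

Johnstone, I. M., and B. W. Silverman, "Wavelet Threshold Estimators for Data with Correlated Noise", J. Roy. Statist. Soc. B 59, 319 (1997)

Lalley, S. P., "Beneath the Noise, Chaos", Ann. Statist. 27, 461 (1999)

Lalley, S. P., and A. B. Nobel, "Denoising Deterministic Time Series", arXiv:nlin/0604052 (2006)

Lepski, O. V., "On a Problem of Adaptive Estimation in Gaussian White Noise", Theory Probab. Appl. 35, 454 (1990)

Navarrete, R., and D. Viswanath, "Prediction of Dynamical Time Series Using Kernel Based Regression and Smooth Splines", Electron. J. Statist. 12 (2018); arXiv:1511.00158

Novikov, D., and S. Yakovenko, "Trajectories of Polynomial Vector Fields and Ascending Chains of Polynomial Ideals", Ann. Inst. Fourier 49, 563 (1999)

Paulin, D., A. Jasra, D. Crisan, and A. Beskos, "Optimization Based Methods for Partially Observed Chaotic Systems", Found. Comput. Math. 19, 485 (2019)

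Ridout, D., and K. Judd, "Convergence Properties of Gradient Descent Noise Reduction", Physica D 165, 26 (2002)

Roy, M., V. Ravi Kumar, B. D. Kulkarni, J. Sanderson, M. Rhodes, and M. vander Stappen, "Simple Denoising Algorithm Using Wavelet Transform", AIChE Journal 45, 2461 (1999)

Rudelson, M., and R. Vershynin, "Hanson–Wright Inequality and Sub-Gaussian Concentration", Electron. Commun. Probab. 18, no. 82 (2013)

Rudelson, M., and R. Vershynin, "Small Ball Probabilities for Linear Images of High-Dimensional Distributions", Int. Math. Res. Not., 9594 (2015)

Sanz-Alonso, D., and A. M. Stuart, "Long-Time Asymptotics of the Filtering Distribution for Partially Observed Chaotic Dynamical Systems", SIAM/ASA J. Uncertain. Quantif. 3, 1200 (2015)

Sauer, T., "A Noise Reduction Method for Signals from Nonlinear Systems", Physica D 58, 193 (1992)

Sauer, T., J. A. Yorke, and M. Casdagli, "Embedology", J. Stat. Phys. 65, 579 (1991)

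Tsybakov, A. B., "Introduction to Nonparametric Estimation", Springer, New York (2009)

Wu, H.-T., "Design a Metric Robust to Complicated High Dimensional Noise for Efficient Manifold Denoising", arXiv:2401.03921 (2024)

**Table 1.** The model systems, with the parameter values of Roy et al. (1999). The observed variable is $X$.

| | Lorenz | Autocatalator | Rössler |
|---|---|---|---|
| $X'$ | $10(Y-X)$ | $1-X-18000XZ^2$ | $-Y-Z$ |
| $Y'$ | $28X-Y-XZ$ | $2.93-Y-400YZ^2$ | $X+0.398Y$ |
| $Z'$ | $XY-8Z/3$ | $1-81Z+1.5(18000X+400Y)Z^2$ | $2+Z(X-4)$ |
| Compact set $K$ | invariant for all times, e.g. the global attractor | forward invariant, with $X,Y,Z>0$ | forward invariant |
| Exponent in (4) | some $\alpha>0$ | $\alpha=1$ | $\alpha=1$ |
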